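\documentclass[a4paper]{article}
\usepackage[left=2.3cm,right=2.3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSU}{\mathrm{MSU}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BPGL}{\mathrm{BPGL}}
\newcommand{\BPSL}{\mathrm{BPSL}}
\newcommand{\KQ}{\mathrm{KQ}}
\newcommand{\kq}{\mathbf{kq}}
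\newcommand{\kgl}{\mathbf{kgl}}
\newcommand{\kw}{\mathbf{kw}}
\newcommand{\HZ}{\mathrm H\Z}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\m}{\mathfrak m}
\newcommand{\per}{[\eta^{-1}]}
\newcommand{\upi}{\underline{\pi}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{The homotopy type and the homotopy groups of\\ special linear algebraic cobordism $\MSL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conner and Floyd computed the homotopy groups of $\MSU$, and Pengelley found its $2$-local homotopy type. We treat both problems for special linear algebraic cobordism. Over any scheme on which $2$ is invertible, $\MSL_{(2)}$ splits into shifts of the motivic Brown--Peterson spectrum and of one new spectrum, with explicit multiplicities. Over a field both are indecomposable. We also compute $\pi_{a,b}\MSL$ in all bidegrees, at every prime other than the characteristic, for a class of fields that includes those of odd characteristic and all extensions of $\Q(\sqrt{-1})$. The answer is a direct sum of motivic cohomology groups and very effective Hermitian $K$-groups.
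\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{The story in topology}
Away from $2$, special unitary bordism $\MSU$ is a summand of $\MU$. At the prime $2$ it is described by three theorems. Conner and Floyd \cite{CF} computed $\pi_*\MSU$ by comparing $\MSU$ with $\MU$ through the cofiber $\MSU/\eta$. Anderson, Brown and Peterson \cite{ABP} showed that a bordism class is determined by its Chern numbers and its $\mathrm{KO}$-characteristic numbers. Pengelley \cite{Pen} proved that $\MSU_{(2)}$ is a wedge of suspensions of $\BP$ and of an indecomposable spectrum $\mathrm{BoP}$. The model for all this is Wall's work \cite{Wall} on oriented bordism $\MSO$.

\subsection*{What is known in $\mathbb A^1$-homotopy theory}
The spectrum $\MSL$ of Panin and Walter \cite{PW} has complex realization $\MSU$ and real realization $\MSO$. Nandy \cite{Nandy} began to transport the method of Conner and Floyd to it. She proved that $\MSL\wedge\Sigma^{-2,-1}\mathbb P^\infty\cong\MGL$, and computed the first Milnor--Witt stem $\pi_{*+1,*}\MSL$ in characteristic zero.

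Over a general field, three families of groups $\pi_{a,b}\MSL$ are now known. Bachmann and Hopkins \cite{BHop,Bac} computed the homotopy of $\MSL\per$. Zolotarev \cite{Zol} showed that this accounts for the range $a<2b$, and determined the line $a=2b$, extending work of Levine, Yang and Zhao \cite{LYZ} away from $2$. Nandy, R\"ondigs and Zolotarev \cite{NRZ} computed the slices of $\MSL$ and the range $a-b\le3$. This leaves open the remaining bidegrees, and the $2$-local homotopy type of the spectrum itself.

\subsection*{What is proved here}
Let $\cI$ be the set of partitions with no part equal to $1$, including the empty partition. Write $|I|$ for the sum of the parts of $I$. Let $t_n$ be the $\F_2$-dimension of the torsion subgroup of $\pi_n\MSO$. We denote the $2$-local motivic Brown--Peterson spectrum by $\BPGL$, very effective Hermitian $K$-theory by $\kq$, and connective Witt theory by $\kw$.

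\begin{theorem}\label{A}
There is a $2$-local spectrum $\BPSL\in\SH(\Z[1/2])$ such that, over every scheme on which $2$ is invertible,
\[
\MSL_{(2)}\;\cong\;\bigoplus_{I\in\cI}\Sigma^{8|I|,4|I|}\BPSL\ \oplus\ \bigoplus_{n\ge0}\bigl(\Sigma^{2n,n}\BPGL\bigr)^{\oplus t_n}.
\]
It satisfies $\BPSL/\eta\cong\bigoplus_{n\ge0}\Sigma^{8n,4n}\BPGL$. Over a field, $\BPSL\per\cong\kw_{(2)}$ and all the summands above are indecomposable.
\end{theorem}

Let $p(n)$ be the number of partitions of $n$, and put
\[
r_n=\begin{cases}p(n)-p(n-1)&n\text{ odd},\\ p(n)-p(n-1)-p(\lfloor n/4\rfloor)&n\text{ even}.\end{cases}
\]
The values $r_0,\dots,r_9$ are $0,0,0,1,1,2,3,4,5,8$. The next theorem says that $\MSL$ differs from a sum of copies of $\kq$ only by integral motivic cohomology.

\begin{theorem}\label{B}
Over a field of characteristic other than $2$, Pontryagin numbers give a cofiber sequence
\[
F\longrightarrow\MSL_{(2)}\xrightarrow{\ \Theta\ }\bigoplus_{I\in\cI}\Sigma^{8|I|,4|I|}\kq_{(2)}
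\]
in which $F$ is effective, $s_nF\cong(\Sigma^{2n,n}\HZ_{(2)})^{\oplus r_n}$, and $f_nF$ is $n$-connective.
\end{theorem}

A field $k$ of characteristic other than $2$ is \emph{non-exceptional} if $\mathrm{Gal}(k(\mu_{2^\infty})/k)\subset\Z_2^\times$ does not contain $-1$. This holds if $k$ has odd characteristic, or contains $\sqrt{-1}$ or $\sqrt{-2}$.

\begin{theorem}\label{Cthm}
Let $k$ be a non-exceptional field. For all $a,b\in\Z$,
\[
\pi_{a,b}\MSL_{(2)}\;\cong\;\bigoplus_{I\in\cI}\pi_{a-8|I|,\,b-4|I|}\kq_{(2)}\ \oplus\ \bigoplus_{n\ge0}H^{2n-a,\,n-b}(k;\Z_{(2)})^{\oplus r_n}.
\]
For an odd prime $\ell$ invertible in $k$,
\[
\pi_{a,b}\MSL_{(\ell)}\;\cong\;\bigoplus_{n\ge0}H^{2n-a,\,n-b}(k;\Z_{(\ell)})^{\oplus(p(n)-p(n-1))}.
\]
\end{theorem}

No completion is taken, and the cohomological dimension of $k$ may be infinite. The theorems of Conner--Floyd and of Anderson--Brown--Peterson extend to all bidegrees as a consequence (Corollary \ref{ABPcor}). Some hypothesis on $k$ is needed: over $\mathbb R$ the sequence of Theorem \ref{B} is not short exact on homotopy groups (Remark \ref{real}), and we obtain no closed formula there. Characteristic $2$ is not treated.

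The argument has four steps.
\begin{itemize}
\item We isolate a class of spectra, containing $\MSL$, on which inverting $\eta$ forgets nothing except summands of the form $\Sigma^{2n,n}\BPGL$ (Theorem \ref{classification}). This step is not available in topology, where $\eta$ is nilpotent.
\item We split $\MSL_{(2)}\per$ using the Pontryagin classes $p_2,p_3,\dots$ (Proposition \ref{periodic}). The first step lifts this splitting to $\MSL_{(2)}$. Pengelley's theorem is not used.
\item We show that the Conner--Floyd complex of $F$ is acyclic (Proposition \ref{acyclic}). This gives Theorem \ref{B}.
\item We show that $\MGL^{*,*}(k)\to H^{*,*}(k)$ has an additive section, prime by prime (Proposition \ref{section}). This spreads the acyclicity to all bidegrees and solves all extension problems.
\end{itemize}
The orthogonality arguments in the first step are in the spirit of weight structures \cite{Bon} and of the Chow $t$-structure \cite{BKWX}. The use of $\mathrm{KO}$-numbers in the second goes back to \cite{ABP}. The fourth adapts Kahn's method \cite{Kahn93,Kahn02} for $K$-theory with finite coefficients. For related results on completed algebraic cobordism of fields, see \cite{OO,BBX}.

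\medskip\noindent\textbf{Outline of the paper.}
Section \ref{prelim} states the known results that we use. Section \ref{splitting} proves Theorem \ref{A}. Section \ref{applications} proves Theorems \ref{B} and \ref{Cthm}.

\section{Notations and Preliminaries}\label{prelim}

\subsection{Notations}
From now on all spectra and groups are localized at $2$, unless another prime $\ell$ is specified.
\begin{center}
\begin{tabular}{|c|l|}\hline
$B$, $k$ & $\Spec\Z[1/2]$, and a field of characteristic other than $2$\\
$S$ & either $B$ or $\Spec k$\\
$\Sigma E$, $T^nE$ & $\Sigma^{1,0}E$, $\Sigma^{2n,n}E$\\
$\pi_{[n]}E$, $\upi_jE$ & the group $\pi_{2n,n}E$, the homotopy module $\bigoplus_b\upi_{j+b,b}E$\\
$f_nE$, $s_nE$ & effective covers and slices\\
$L=\bigoplus L_n$ & the Lazard ring, $L_n=\pi_{2n}\MU$\\
$\underline W$, $\m$ & the sheaf of Witt rings, the fundamental ideal of $W(k)$\\ \hline
\end{tabular}
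\end{center}
Over a field, $E$ is $n$-connective if $\upi_jE=0$ for $j<n$. On $\eta$-periodic spectra we identify $T$ with $\Sigma$ and record only the weight zero part of the homotopy. The $2$-localized ring $W(k)$ is local, with maximal ideal $\m$ and residue field $\F_2$. The set $\cI$ contains $p(n)-p(n-1)$ partitions of $n$.

For a spectrum $E$ we have the cofiber sequence
\[
\Sigma^{1,1}E\xrightarrow{\eta}E\xrightarrow{c}E/\eta\xrightarrow{\delta}TE .
\]
Put $\partial=c\delta$. We call $(\pi_{*,*}(E/\eta),\partial)$ the \emph{Conner--Floyd complex} of $E$, and write $\mathcal H(E)$ for its homology. With $A(E)=\eta\cdot\pi_{*,*}E$, the derived exact couple is a long exact sequence
\begin{equation}\label{couple}
\cdots\to A(E)\xrightarrow{\eta}A(E)\to\mathcal H(E)\to A(E)\xrightarrow{\eta}A(E)\to\cdots.
\end{equation}
We use the same notation for topological spectra.

\subsection{Special unitary and oriented bordism}
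Put $\cW_n=\pi_{2n}(\MSU/\eta)$ and $R_n=\pi_{8n}\MSU/\ker(\eta)$. Parts (1)--(3) below are in \cite{CF}, \cite[Chapter X]{Stong} and \cite{CLP}. Part (4) is in \cite{Wall}.

\begin{theorem}\label{top}\leavevmode
\begin{enumerate}
\item $\MSU/\eta$ is the fiber of an operation $\Delta\colon\MU\to\Sigma^4\MU$ that has a right inverse. Its mod $2$ cohomology is $H^*(\MU;\F_2)/(c_1^2)$. In particular $\cW_*\subset L$.
\item Let $x=[\mathbb{CP}^1]\in\cW_1$, and fix the sign of $\partial$ so that $\partial x=2$. There is a product $*$ on $\cW_*$ with $u*v\equiv uv \bmod 2L$ and
\[\partial(u*v)=u\,\partial v+v\,\partial u-x\,\partial u\,\partial v.\]
The cycles in $\cW_n$ have rank $p(n)-p(n-1)$. Every cycle in $\cW_{4n}$ comes from $\pi_{8n}\MSU$.
\item $R_n$ is an $\F_2$-vector space of dimension $p(n)$. Multiplication by $\eta$ and by $\eta^2$ is injective on it, and $A(\MSU)=\eta R_*\oplus\eta^2R_*$.
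\item $\MSO\cong\bigoplus_n(\Sigma^{4n}\HZ)^{\oplus p(n)}\oplus\bigoplus_n(\Sigma^n\mathrm H\F_2)^{\oplus t_n}$. Let $\mathfrak W$ be the ring of unoriented bordism classes whose Stiefel--Whitney numbers divisible by $w_1^2$ vanish. It contains all squares, and an indecomposable bordism class of dimension $2j$ whenever $j$ is not a power of $2$.
\end{enumerate}
\end{theorem}

\subsection{Algebraic cobordism and Hermitian $K$-theory}

\begin{theorem}\label{mot}\leavevmode
\begin{enumerate}
\item \cite{Hoy,Spi} Localize at a prime $\ell$, and work over $\Z[1/\ell]$ or a field in which $\ell$ is invertible. Then $\pi_{a,b}\MGL=0$ for $a<2b$, $\pi_{[*]}\MGL=L$, and $s_n\MGL=T^n\HZ\otimes L_n$. Over a field, $f_n\MGL$ is $n$-connective.
\item \cite[Theorems A and D]{Zol} $\MSL/\eta$ is the fiber of an operation $\MGL\to T^2\MGL$ whose complex realization is $\Delta$. Over $\C$, realization $\pi_{[n]}\MSL\to\pi_{2n}\MSU$ is surjective.
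\item \cite{ARO,BW} There is a ring map $\varphi\colon\MSL\to\KQ$ over $B$. We have $\KQ/\eta\cong\mathrm{KGL}$, and this realizes to $\mathrm{KO}/\eta\cong\mathrm{KU}$. Over a field, $\varphi$ lifts to $\kq$ and $\kq/\eta\cong\kgl$. For $n\ge0$, the cover $f_n\kgl=T^n\kgl$ is $n$-connective and $s_n\kgl=T^n\HZ$.
\item \cite[\S8]{BHop}, \cite[\S5]{Bac} There are classes $y_i\in\pi_{4i}\MSL\per$ over $B$ such that, over $S$,
\[\upi_*\MSL\per=\underline W[y_1,y_2,\dots],\qquad\upi_*\KQ\per=\underline W[\beta^{\pm1}],\qquad|\beta|=4.\]
Over a field, $\kw=\kq\per$ has homotopy sheaves $\underline W[\beta]$, and $\varphi$ is surjective on $\pi_4$.
\end{enumerate}
\end{theorem}

Slices of maps are $\HZ$-linear. Hence, if $E$ is a retract of a sum of spectra $T^i\MGL$ and $T^i\kgl$, then
\begin{equation}\label{slices}
s_nE\cong T^n\HZ\otimes\pi_{[n]}E,\qquad\text{naturally in }E.
\end{equation}

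\subsection{Sums of Brown--Peterson spectra}
Let $\cP=\cP(S)$ be the homotopy category of retracts of sums $\bigoplus_iT^{n_i}\MGL$ in which only finitely many $n_i$ lie below any given bound. The map $\eta$ is zero on its objects.

\begin{lemma}\label{P}
Base change $\cP(B)\to\cP(k)$ is an equivalence. Complex realization identifies $\cP(B)$ with the category of bounded below, finite type wedges of spectra $\Sigma^{2n}\BP$.
\end{lemma}

\begin{proof}
The module $\MGL\wedge\MGL$ is free on the usual monomials $b^\alpha$. So $[T^n\MGL,P]=\prod_\alpha\pi_{[n+|\alpha|]}P$ for every $\MGL$-module $P$, and the same formula holds in topology. By Theorem \ref{mot}(1), both functors are fully faithful. Idempotents split in all the categories involved. Finally, the topological retracts are exactly the stated wedges.
\end{proof}

The object corresponding to $\BP$ is $\BPGL$ \cite{Vez}. For $P\in\cP$ with realization $P^{\rm top}$, put
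\[
V_n(P)=\Hom_{\mathcal A}\bigl(H^*(P^{\rm top};\F_2),\Sigma^{2n}\F_2\bigr),
\]
where $\mathcal A$ is the Steenrod algebra. This is the image of the mod $2$ Hurewicz map, and its dimension is the multiplicity of $T^n\BPGL$ in $P$. The functor $V$ to graded vector spaces is full, as one sees using integer matrices. It also detects isomorphisms, by Nakayama's lemma, because $H^*(P^{\rm top};\F_2)$ is free of finite type over $\mathcal A/(\mathrm{Sq}^1)$.

\section{A splitting of special linear algebraic cobordism}\label{splitting}

\subsection{Main question}
We ask how much of $\MSL$ can be recovered from $\MSL\per$. The answer applies to the following class of spectra.

\begin{definition}
Let $\cR$ be the class of $E\in\SH(S)$ with $\pi_{a,b}E=0$ for $a<2b$. Let $\cL$ be the class of $X$ with $[X,\Sigma E]=0$ for all $E\in\cR$. A \emph{Wall spectrum} is a spectrum $X\in\cL$ with $X/\eta\in\cP$.
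\end{definition}

\begin{lemma}\label{closure}\leavevmode
\begin{enumerate}
\item $\cL$ contains the spheres $T^n$. It is closed under $T^{\pm1}$, $\Sigma^{-1}$, sums, retracts, extensions, and base change from $B$ to $k$. It contains the colimit of any sequence $0=X_0\to X_1\to\cdots$ whose cofibers lie in $\cL$.
\item $\cP\subset\cL\cap\cR$, so extensions between objects of $\cP$ split.
\item $\MSL$ and the objects of $\cP$ are Wall spectra. Wall spectra are closed under $T^{\pm1}$, retracts, extensions, and base change.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Base change preserves $\cL$ because its right adjoint preserves $\cR$. For a sequence as stated and $E\in\cR$, the maps $[X_{n+1},E]\to[X_n,E]$ are surjective. So the Milnor sequence for $[\operatorname{colim}X_n,\Sigma E]$ has no $\lim^1$ term. The rest is immediate.

(2) Consider the inclusions $\Gr(n,N)\subset\Gr(n,N+1)$ and $\Gr(n,N)\subset\Gr(n+1,N+1)$. Each is the zero section of a vector bundle which is open in the target, and whose closed complement is a smaller Grassmannian. By homotopy purity, the cofiber of an induced map of Thom spaces is a Thom space over that smaller Grassmannian. By induction, Thom spaces over Grassmannians are finite extensions of spheres $T^i$. Now (1) shows that
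\[
\MGL=\operatorname{colim}_nT^{-n}\Th_{\Gr(n,2n)}(\gamma)\quad\text{and}\quad\MGL'=\operatorname{colim}_nT^{-n}\Th_{\Gr(n,2n)}(\gamma\oplus\det\gamma)
\]
lie in $\cL$, where $\gamma$ is the tautological bundle. Thus $\cP\subset\cL$. Theorem \ref{mot}(1) gives $\cP\subset\cR$.

(3) The special linear Grassmannian is the complement of the zero section of $\det\gamma$. As in \cite{Nandy}, purity gives a cofiber sequence $\Sigma^{-1}\MGL'\to\MSL\to\MGL$, so $\MSL\in\cL$. By Theorems \ref{top}(1) and \ref{mot}(2) and Lemma \ref{P}, $\MSL/\eta$ is a retract of $\MGL$. For $P\in\cP$ we have $P/\eta\cong P\oplus TP$. The closure properties follow from (1) and (2).
\end{proof}

\subsection{What is lost by inverting $\eta$}

\begin{lemma}\label{stab}
If $Y/\eta\in\cR$, then $\eta\colon\pi_{a,b}Y\to\pi_{a+1,b+1}Y$ is surjective for $a\le2b$ and bijective for $a<2b$. Consequently the fiber of $Y\to Y\per$ lies in $\cR$.
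\end{lemma}

\begin{proof}
As in \cite{Zol} for $Y=\MSL$, use the exact sequence
\[\pi_{a+2,b+1}(Y/\eta)\to\pi_{a,b}Y\xrightarrow{\eta}\pi_{a+1,b+1}Y\to\pi_{a+1,b+1}(Y/\eta).\]
Multiplication by $\eta$ lowers $a-2b$. So $\pi_{a,b}Y\to\pi_{a,b}Y\per$ is also surjective for $a\le 2b$ and bijective for $a<2b$.
\end{proof}

\begin{proposition}\label{lift}
For Wall spectra $X$ and $Y$, the map $[X,Y]\to[X\per,Y\per]$ is surjective. Its kernel consists of the maps that factor through an object of $\cP$.
\end{proposition}

\begin{proof}
Let $E\in\cR$ be the fiber of $Y\to Y\per$. Surjectivity follows from $[X,\Sigma E]=0$. A map in the kernel lifts to $g\colon X\to E$. The composite $g\eta$ lies in $[\Sigma^{1,1}X,E]=[TX,\Sigma E]=0$, so $g$ extends over $X/\eta\in\cP$. Conversely, $P\per=0$ for $P\in\cP$.
\end{proof}

For a Wall spectrum $X$, let $t_n(X)$ be the rank of the map induced on $V_n$ by
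\[T^{-1}X/\eta\xrightarrow{\delta}X\xrightarrow{c}X/\eta.\]
These numbers are finite, additive in $X$, and invariant under base change. For $P\in\cP$ we have $t_n(P)=\dim V_n(P)$. Call $X$ \emph{reduced} if all $t_n(X)$ vanish.

\begin{theorem}\label{classification}\leavevmode
\begin{enumerate}
\item Every Wall spectrum splits as $X\cong X^{\rm red}\oplus\bigoplus_n(T^n\BPGL)^{\oplus t_n(X)}$ with $X^{\rm red}$ reduced.
\item If $X$ and $Y$ are reduced, then every equivalence $X\per\cong Y\per$ lifts to an equivalence $X\cong Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Put $P=\bigoplus_n(T^n\BPGL)^{\oplus t_n(X)}$. Since $V$ is full, there are maps $u\colon P\to T^{-1}X/\eta$ and $v\colon X/\eta\to P$ with $V(vc\delta u)=\mathrm{id}$. Then $vc\delta u$ is an equivalence, so $P$ is a retract of $X$. The complement is reduced by additivity.

(2) Consider any maps $u\colon P\to X$ and $v\colon X\to P$ with $P\in\cP$. Since $\eta$ is zero on $P$, the map $u$ factors through $\delta$ and $v$ factors through $c$. As $X$ is reduced, $V(vu)=0$. So $1+vu$ is invertible. Hence $1+uv$ is invertible too, with inverse $1-u(1+vu)^{-1}v$. The same holds for $Y$.

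By Proposition \ref{lift}, the given equivalence and its inverse lift to $f\colon X\to Y$ and $g\colon Y\to X$, and both $gf$ and $fg$ have the form $1+uv$. Therefore $f$ is an equivalence.
\end{proof}

\subsection{Pontryagin numbers modulo $2$}
The spectrum $\MSL$ is symplectically oriented \cite{PW}. So the symplectic bundle $\gamma\oplus\gamma^\vee$ has Borel classes $b_j\in\MSL^{4j,2j}(\mathrm{BSL})$, which we fix over $B$. For a partition $J$, the Thom isomorphism turns $\prod_{j\in J}b_j$ into an operation $\sigma_J\colon\MSL\to T^{2|J|}\MSL$. Up to sign, $b_{2i}$ is the Pontryagin class $p_i$ of \cite{Ana}. Writing $2I$ for the partition with doubled parts, we put
\[\theta_I=\sigma_{2I}\colon\MSL\to T^{4|I|}\MSL.\]
We use the same names for the complex realizations. In mod $2$ cohomology $b_j$ becomes $c_{2j}(\gamma\oplus\gamma^\vee)=c_j^2$. Hence
\begin{equation}\label{topdegree}
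\sigma_J(z)\equiv\Bigl(\prod_{j\in J}c_j^2\Bigr)[z]\pmod 2\qquad\text{for }z\in\pi_{4|J|}\MSU.
\end{equation}
Characteristic numbers are those of the stable normal bundle, unless stated otherwise.

Let $\chi\colon\pi_{4*}\MSU\to\F_2$ be the ring homomorphism obtained by applying $\varphi$, mapping to $\pi_{4*}\mathrm{KU}$, and reducing the coefficient of the Bott power modulo $2$. Since it factors through $\pi_*\mathrm{KO}$, it vanishes in degrees $8n+4$, and in degree $8n$ it factors through $R_n$.

\begin{lemma}\label{modm}
For every $k$ there is a ring isomorphism $(\pi_{4*}\MSL\per)/\m\cong R_*$ that commutes with the $\theta_I$, and under which $\varphi(z)\equiv\chi(z)\beta^n$ in degree $4n$. The images of the $y_i$ do not depend on $k$, and $\chi(y_1)=1$.
\end{lemma}

\begin{proof}
By Lemma \ref{stab}, $\pi_{4n}\MSL\per=\pi_{[4n]}\MSL/\ker(\eta)$. Over $\C$ we have $\m=0$, and this group surjects onto $R_n$ by Theorem \ref{mot}(2). Both have dimension $p(n)$, so realization is the required isomorphism.

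Over $B$, apply $\theta_I$ or $\varphi$ to a monomial in the $y_i$, and expand the result in the monomial basis. The coefficients are sections of $\underline W$ over $B$. Their ranks modulo $2$ are the same over all fields, which gives the general case. Finally, $\chi(y_1)=1$ because $\varphi$ is surjective on $\pi_4$.
\end{proof}

Replacing $y_i$ by $y_i+y_1^i$ where necessary, we assume from now on that
\begin{equation}\label{normal}
\chi(y_i)=0\qquad\text{for }i\ge2.
\end{equation}
The next lemma is classical (compare \cite{ABP,CL}). We include a proof.

\begin{lemma}\label{numbers}
The numbers $\prod_{i\in I}c_{2i}^2$, for $I\in\cI$ with $|I|=n$, are linearly independent modulo $2$ on $\pi_{8n}\MSU$.
\end{lemma}

\begin{proof}
Let $u\in\cW_{2n}$ and $z=\partial u$. By Theorem \ref{top}(2), $\partial(u*u)=2uz-xz^2$ and $\partial(x*u)=2u-xz$. So $u*u-z*(x*u)$ is a cycle, and it comes from $\pi_{8n}\MSU$. The Chern number of $x$ is even, so this cycle has the same mod $2$ Chern numbers as $u^2$. Moreover $(\prod c_{2i}^2)[u^2]\equiv(\prod c_i^2)[u]$.

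The Hurewicz map $\cW_{2n}\to V_{2n}(\MSL/\eta)$ is surjective. The $\mathcal A$-module $H^*(\MU;\F_2)/(c_1^2)$ is obtained from $H^*(\mathrm{MO};\F_2)/(w_1^2)$ by doubling degrees. So the mod $2$ Chern numbers of elements of $\cW_{2n}$ are exactly the Stiefel--Whitney numbers of elements of $\mathfrak W_{2n}$. It remains to show that the numbers $\prod_{i\in I}w_i^2$ are independent on $\mathfrak W_{2n}$.

Define a ring map $v$ from even-dimensional unoriented bordism to the polynomial ring $H_*(\mathrm{BO};\F_2)$ by $\langle v(N),w\rangle=w^2[N]$. It preserves indecomposability, since the square of the $j$-th Newton class is the $2j$-th. For $j\ge2$ choose $N_j\in\mathfrak W_{2j}$ as follows. If $j$ is not a power of $2$, take an indecomposable class. Otherwise take $(\mathbb{RP}^j)^2$, so that $v(N_j)$ is the square of an indecomposable of degree $j/2$. The $v(N_j)$ are then algebraically independent, and they annihilate the ideal $(w_1)$. By counting dimensions, their monomials span the dual of $\F_2[w_2,w_3,\dots]$.
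\end{proof}

\begin{proposition}\label{key}
For every partition $I$ and every $z\in R_*$ we have $\chi\theta_I(y_1z)=\chi\theta_I(z)$. The map
\[
R_n\longrightarrow\bigoplus_{I\in\cI,\ |I|\le n}\F_2,\qquad z\longmapsto(\chi\theta_Iz)_I,
\]
is bijective.
\end{proposition}

\begin{proof}
Represent $y_1$ by $y\in\pi_8\MSU$. We claim that $\chi\sigma_J(y)=0$ for $J\ne\emptyset$. If $|J|=1$, then $\sigma_J(y)$ has degree $4$, where $\chi$ vanishes. If $|J|>2$, it has negative degree. If $|J|=2$, then by \eqref{topdegree} we need $c_2^2[y]$ to be even. When $c_1=0$, the Riemann--Roch formulas in the tangential classes read
\[720\,\mathrm{Td}(y)=(3c_2^2-c_4)[y],\qquad c_4[y]=6\bigl(4\,\mathrm{Td}(y)-\mathrm{Td}(y;\Omega^1)\bigr).\]
Both Todd numbers are integers, which proves the claim. The Whitney formula for Borel classes now gives $\chi\theta_I(yz)=\chi(y)\chi\theta_I(z)=\chi\theta_I(z)$.

By induction on $n$, the subspace $y_1R_{n-1}$ therefore maps onto the sum of the coordinates with $|I|<n$. The projection to the coordinates with $|I|=n$ is surjective by \eqref{topdegree} and Lemma \ref{numbers}. So the map is surjective. Both sides have dimension $p(n)$.
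\end{proof}

\subsection{The splitting after inverting $\eta$}
We need a Wall spectrum whose periodization is $\MSL\per/(y_2,y_3,\dots)$. Using Lemma \ref{stab}, lift $y_i$ to $\pi_{8i,4i}\MSL$ over $B$. We cone off $\eta y_i$ instead of $y_i$. That is, put $Q_1=\MSL$ and define $\MSL$-modules $Q_n$ by the cofiber sequences
\[
\Sigma^{8n+1,4n+1}Q_{n-1}\xrightarrow{\eta y_n}Q_{n-1}\to Q_n\to T^{4n+1}Q_{n-1}.
\]
By Lemma \ref{closure}, each $Q_n$ is a Wall spectrum and $Q_n/\eta\cong Q_{n-1}/\eta\oplus T^{4n+1}Q_{n-1}/\eta$. The same lemma shows that $Q=\operatorname{colim}Q_n$ is a Wall spectrum. Over a field, $\upi_*Q\per=\underline W[y_1]$.

The sum of the spectra $\Sigma^{4|I|}\MSL\per$, for $I\in\cI$, is also their product. Indeed, by Theorem \ref{mot}(4), only finitely many contribute in a given degree on a given smooth scheme. So over $B$ the operations $\theta_I$ define a map
\[
\Theta'\colon\MSL\per\to\bigoplus_{I\in\cI}\Sigma^{4|I|}\MSL\per\to\bigoplus_{I\in\cI}\Sigma^{4|I|}Q\per.
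\]
Over a field, the connectivity of $\kq$ gives in the same way a map
\[
\Theta=(\varphi\theta_I)_I\colon\MSL\to K:=\bigoplus_{I\in\cI}T^{4|I|}\kq.
\]

\begin{proposition}\label{periodic}
The maps $\Theta'$ and $\Theta\per$ are equivalences. Over a field, $Q\per\cong\kw$.
\end{proposition}

\begin{proof}
Equivalences over $B$ are detected on residue fields \cite[Proposition B.3]{BHoy}, so we work over $k$. All homotopy sheaves involved lie in degrees divisible by $4$. On $\upi_{4n}$, each of the two maps is given in the monomial bases by a square matrix of size $p(n)$ over $W(k)$. By Lemma \ref{modm} and \eqref{normal}, both matrices reduce modulo $\m$ to the matrix of Proposition \ref{key}. Since $W(k)$ is local, they are invertible.

The matrices of $\Theta\per\circ\Theta'^{-1}$ are congruent to the identity modulo $\m$. Hence its component $Q\per\to\kw$ at $I=\emptyset$ is an equivalence. (This last equivalence is also in \cite[\S8]{BHop}.)
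\end{proof}

\subsection{The splitting of $\MSL$ itself}

\begin{definition}
We put $\BPSL=Q^{\rm red}\in\SH(B)$.
\end{definition}

By Theorem \ref{classification}, over a field this is the unique reduced Wall spectrum with periodization $\kw$.

\begin{proof}[Proof of Theorem \ref{A}]
\emph{The splitting.} It suffices to work over $B$. The spectra $\MSL^{\rm red}$ and $\bigoplus_{I\in\cI}T^{4|I|}\BPSL$ are reduced Wall spectra. Their periodizations are equivalent by Proposition \ref{periodic}. So they are equivalent by Theorem \ref{classification}.

\emph{The multiplicities.} The $\mathcal A$-module $H^*(\MSU;\F_2)$ is the double of $H^*(\MSO;\F_2)$. Likewise the cohomology of the cone of $\eta$ is the double of that of the cone of $2$. Since $\MSO/2$ is a sum of shifts of $\mathrm H\F_2$, we get $V_n(\MSL/\eta)\cong\pi_n(\MSO/2)$. Under this identification $V_n(c\delta)$ is the Bockstein $\pi_{n+1}(\MSO/2)\to\pi_n(\MSO/2)$. By Theorem \ref{top}(4) its rank is $t_n$, so $t_n(\MSL)=t_n$.

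It also follows that $V(\MSL^{\rm red}/\eta)$ has Poincar\'e series $\sum_n p(n)q^{4n}$. Dividing by $\sum_{I\in\cI}q^{4|I|}$ leaves $1/(1-q^4)$. Hence $\BPSL/\eta\cong\bigoplus_{n\ge0}T^{4n}\BPGL$.

\emph{Indecomposability over $k$.} For $\BPGL$ this follows from Lemma \ref{P}. A summand of $\BPSL$ is reduced, so it vanishes if its periodization does. It is therefore enough to show that $\kw$ is indecomposable.

An idempotent endomorphism $e$ of $\kw$ acts on $\upi_{4n}\kw$ by an idempotent $\lambda_n\in W(k)$, so $\lambda_n\in\{0,1\}$. The ring $\kw^*(\mathrm{BSL})$ is the ring of homogeneous power series in the Pontryagin classes \cite{Ana}, \cite[\S4]{BHop}. Thus $e\varphi=\sum_Ia_I\,\varphi\theta_I$, where $I$ runs over all partitions and $a_I\in\pi_{4|I|}\kw$. Evaluate this on $y_1^n$. For $I\neq\emptyset$, Proposition \ref{key} gives $\chi\theta_I(y_1^n)=\chi\theta_I(1)=0$. So $\lambda_n\equiv a_\emptyset\bmod\m$ for all $n$. Hence all $\lambda_n$ are equal, and one of the two summands defined by $e$ is zero.
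\end{proof}

\section{Some applications}\label{applications}

\subsection{Comparison with Hermitian $K$-theory}
We work over $k$. Let $F$ be the fiber of $\Theta\colon\MSL\to K$. It is effective, and $F\per=0$ by Proposition \ref{periodic}. By Lemma \ref{P}, $\pi_{[n]}(\MSL/\eta)=\cW_n$. Put $C_n=\pi_{[n]}(K/\eta)$.

\begin{proposition}\label{acyclic}
The chain map $\Theta\colon\cW_*\to C_*$ is surjective, and its kernel $G_*$ is acyclic. The cycles $Z_n\subset G_n$ form a direct summand of $\cW_n$ of rank $r_n$.
\end{proposition}

\begin{proof}
The group $\pi_{[n]}\kgl$ equals $\pi_{[n]}\mathrm{KGL}$ for $n\ge0$, and is zero otherwise. The maps $\varphi\theta_I\colon\MSL\to T^{4|I|}\KQ$ are defined over $B$. The groups $\pi_{[n]}$ of $\MSL/\eta$ and of $\mathrm{KGL}$ are unchanged by base change and by realization. So our chain map is the one induced by the topological map
\[(\varphi\theta_I)_I\colon\MSU\to\bigoplus_{I\in\cI}\Sigma^{8|I|}\mathrm{ko}.\]
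By Theorem \ref{top}(3) and Proposition \ref{key}, this map is bijective on the groups $A(-)$. By \eqref{couple}, $\Theta\colon\cW_*\to C_*$ is a quasi-isomorphism.

The differential $C_n\to C_{n-1}$ is a Bott shift followed by realification and complexification. So it is zero for even $n$, and injective with image $2C_{n-1}$ for odd $n$. For even $n$, the cycles of $\cW_n$ therefore surject onto $C_n/2$, and hence onto $C_n$ by Nakayama's lemma. Let $n$ be odd and $u\in C_n$. Then $\partial u=2\Theta(z)$ for a cycle $z\in\cW_{n-1}$. The homology is killed by $2$, so $2z=\partial w$ for some $w\in\cW_n$. Since $\partial$ is injective on $C_n$, we get $u=\Theta(w)$.

Thus $\Theta$ is surjective and $G_*$ is acyclic. The quotients $\cW_n/G_n$ and $G_n/Z_n$ are free, so $Z_n$ is a summand. It is the kernel of a surjection from the cycles of $\cW_n$ to those of $C_n$. The latter have rank $p(\lfloor n/4\rfloor)$ for even $n$, and rank $0$ for odd $n$. This gives rank $r_n$.
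\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{slices} and Proposition \ref{acyclic}, $s_n(F/\eta)=T^n\HZ\otimes G_n$. We show by induction that $s_nF\to s_n(F/\eta)$ is the inclusion of $T^n\HZ\otimes Z_n$. For $n<0$ everything is zero. Consider the cofiber sequence
\[s_nF\to s_n(F/\eta)\xrightarrow{\delta}Ts_{n-1}F.\]
By induction the last term is $T^n\HZ\otimes Z_{n-1}$, and the composite of $\delta$ with its split inclusion into $T^n\HZ\otimes G_{n-1}$ is $\partial$. So $\delta$ is induced by the surjection $\partial\colon G_n\to Z_{n-1}$, whose kernel is $Z_n$.

Now fix $j$. As $s_nF$ is $n$-connective, $\upi_jf_{n+1}F\to\upi_jf_nF$ is surjective for $n>j$ and bijective for $n>j+1$. So it suffices to show that the stable value $D$ is zero. The spectrum $f_n(F/\eta)$ is $(n-1)$-connective, being the fiber of a map of $n$-connective spectra. For large $n$, the cofiber sequence
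\[\Sigma^{1,1}f_{n-1}F\to f_nF\to f_n(F/\eta)\]
then shows that $\eta$ acts invertibly on $D$. Hence $D=\upi_j((f_nF)\per)$. Since $\eta$ is zero on slices and $F$ is effective, $(f_nF)\per=F\per=0$.
\end{proof}

\subsection{Algebraic cobordism of non-exceptional fields}
In this subsection we localize at a prime $\ell$ invertible in $k$. If $\ell=2$, we assume that $k$ is non-exceptional. Put $D=\Q_\ell/\Z_\ell$, $k_\infty=k(\mu_{\ell^\infty})$ and $\Gamma=\mathrm{Gal}(k_\infty/k)$. Then $\Gamma$ is procyclic, and its pro-$\ell$ part is $\Z_\ell$ or trivial. We use the norm residue theorem \cite{Voe} freely.

The following lemma is a form of Kahn's generation theorem \cite{Kahn93,Kahn02}.

\begin{lemma}\label{generation}
Let $m$ be a power of $\ell$. Then $H^{*,*}(k;\Z/m)$ is additively generated by transfers $\tr_{k'/k}(\alpha\cdot\xi)$ of the following kind. The field $k'\subset k_\infty$ is finite over $k$, and $\alpha\in K^M_*(k')$. The class $\xi$ lies in $H^{0,*}(k';\Z/m)$, or in the image of the connecting map $H^{0,*}(k';D)\to H^{1,*}(k';\Z/m)$.
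\end{lemma}

\begin{proof}
Let $\Gamma'\subset\Gamma$ be open, with fixed field $k'$. We first recall Tate's lemma: $H^1(\Gamma',N\otimes D(j))=0$ for every discrete module $N$ and $j\ne0$. Indeed, $H^1$ is right exact on $\ell$-torsion modules, so Shapiro's lemma reduces this to $N=\Z$. If the pro-$\ell$ part is trivial there is nothing to prove. Otherwise a generator $g$ of that part acts on $D(j)$ by a scalar other than $1$, so $g-1$ is surjective.

Let $M_a$ be $K^M_a(k_\infty)$ modulo torsion. For $a\le b$ we have $H^{a,b}(k_\infty;D)=M_a\otimes D(b-a)$. The Hochschild--Serre sequence and Tate's lemma give
\begin{equation}\label{descent}
H^{a,b}(k';D)\cong\bigl(M_a\otimes D(b-a)\bigr)^{\Gamma'}\qquad(a\le b).
\end{equation}
In particular $(M_a\otimes D)^{\Gamma'}=K_a^M(k')\otimes D$. By a transfer argument, also $(M_a\otimes\Q)^{\Gamma'}=K^M_a(k')\otimes\Q$. The sequence $0\to M_a\to M_a\otimes\Q\to M_a\otimes D\to0$ now shows that $K_a^M(k')\to M_a^{\Gamma'}$ is surjective and that $H^1(\Gamma',M_a)=0$.

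Let $N\subset M_a$ be a $\Gamma$-stable $\Z$-lattice of finite rank. The action on $N$ factors through a finite cyclic group. So there is an exact sequence $0\to N\to P\to N'\to0$, where $P$ is a permutation lattice and $N'$ is a summand of one. This is a flasque resolution together with the theorem of Endo and Miyata \cite[\S1]{CTS}. Then $H^1(\Gamma,\Hom(N',M_a))=0$, so $N\to M_a$ extends to $P$.

For a power $n$ of $\ell$, every element of $(M_a\otimes\Z/n(j))^\Gamma$ comes from such an $N$, and hence from such a $P$. By Shapiro's lemma, it is a sum of transfers of elements $\alpha\otimes\xi$ with $\alpha\in K^M_a(k')$ and $\xi\in\Z/n(j)^{\Gamma'}$.

Now let $x\in H^{a,b}(k;\Z/m)$, where we may assume $a\le b$. By \eqref{descent}, its image in $H^{a,b}(k;D)$ lies in $(M_a\otimes\Z/m(b-a))^\Gamma$. After subtracting transfers of the first kind, this image is zero. Then $x$ is the image of some $u\in H^{a-1,b}(k;D)$ under the connecting map. Applying \eqref{descent} and the previous paragraph to $u$ writes $x$ as a sum of transfers of the second kind.
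\end{proof}

Call a spectrum over $\Z[1/\ell]$ \emph{high} if it is a finite extension of spectra $\Sigma^{i,j}\HZ/\ell$ with $i\ge2\ell-2$.

\begin{lemma}\label{vanish}
If $U$ is high, then every map $\kappa\colon\HZ/m\to U$ acts as zero on $H^{*,*}(k;\Z/m)$.
\end{lemma}

\begin{proof}
Transfers and multiplication by symbols are induced by maps of suspension spectra, so they commute with $\kappa$. It is therefore enough to treat the classes $\xi$ of Lemma \ref{generation}.

Let $k_0$ be the prime field and $k'_0=k'\cap k_0(\mu_{\ell^\infty})$. In positive characteristic put $\mathcal O=k_0'$. In characteristic zero let $\mathcal O$ be the integral closure of $\Z[1/\ell]$ in $k_0'$. The class $\xi$ is defined over $\mathcal O$ and has degree $0$ or $1$. So it suffices to show that $H^{i,*}(\mathcal O;\Z/\ell)=0$ for $i\ge2\ell-2$.

In positive characteristic, $\mathcal O$ has cohomological dimension at most $1$. In characteristic zero, by continuity, we may take $k_0'$ to be a number field. For $\ell=2$ we may take it totally imaginary, since $-1\notin\Gamma$. In weights at most $1$, the only group in degree at least $2$ is $H^{2,1}=\mathrm{Pic}(\mathcal O)/\ell$. In higher weights the groups agree with \'etale cohomology \cite{Gei}, which vanishes above degree $2$. This settles odd $\ell$. For $\ell=2$, the field $k'_0\subset\Q(\mu_{2^\infty})$ has one prime above $2$, and odd class number by Weber's theorem. Thus $\mathrm{Pic}(\mathcal O)/2=0$ and $\mathrm{Br}(\mathcal O)=0$, so the groups in degree $2$ vanish as well.
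\end{proof}

\begin{proposition}\label{section}
The map $\MGL^{a,b}(k)\to H^{a,b}(k;\Z_{(\ell)})$ has an additive section for all $a,b$.
\end{proposition}

\begin{proof}
Work over $\Z[1/\ell]$, and let $P$ be the $\ell$-local Brown--Peterson summand of $\MGL$. Choose $N>\max(b-a,1)$ and put $E=P/f_NP$ and $E'=f_1P/f_NP$. We have a cofiber sequence
\[E'\to E\xrightarrow{g}\HZ\xrightarrow{d}\Sigma E'.\]
By Theorem \ref{mot}(1), it is compatible with base change to $k$, and $E^{a,b}(k)=P^{a,b}(k)$. So we need a section of $g$ in bidegree $(a,b)$.

Chern numbers detect $L\otimes\Q$. Hence some $L$-linear combination of Landweber--Novikov operations is nonzero on $L_0$ and zero on $L_1,\dots,L_{N-1}$. By \eqref{slices}, it induces an endomorphism $\varepsilon$ of $E$ that is a nonzero scalar on $s_0E$ and zero on the other slices. Then $\varepsilon^{N-1}$ vanishes on $E'$, so it factors as $sg$. After rescaling $s$, the composite $gs$ is a power $m>1$ of $\ell$. It follows that $md=0$. So $d$ lifts to a map
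\[\kappa\colon\HZ\to U:=E'/m.\]
The spectrum $U$ is high, because the slices of $E'$ start in degree $\ell-1$. Let $Y$ be the fiber of $\kappa$. The map $Y\to\HZ$ lifts to $E$, so it suffices to find a section of $Y^{a,b}(k)\to H^{a,b}(k)$.

A power of $\ell$ kills $U$, so $\kappa$ factors through some $\HZ/\ell^\nu$. By Lemma \ref{vanish} we get a short exact sequence
\begin{equation}\label{pure}
0\to U^{a-1,b}(k)\to Y^{a,b}(k)\to H^{a,b}(k)\to0.
\end{equation}
Suppose that $x\in H^{a,b}(k)$ is killed by a power $n$ of $\ell$. Then $x$ is the Bockstein of a class $u\in H^{a-1,b}(k;\Z/n)$. The spectrum $U/n$ is high, so by Lemma \ref{vanish} the class $u$ lifts to $Y/n$. The Bockstein of this lift is a preimage of $x$ killed by $n$. Thus \eqref{pure} is pure exact. A pure subgroup of bounded exponent is a direct summand \cite[Theorem 7]{Kap}, so \eqref{pure} splits.
\end{proof}

\begin{corollary}\label{degenerate}
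Let $E$ be a retract of a sum of spectra $T^i\MGL$ and $T^i\kgl$ with $i\ge0$. The slice filtration on each $\pi_{a,b}E$ is finite, and there is a filtered isomorphism
\[\pi_{a,b}E\cong\bigoplus_n\pi_{[n]}E\otimes H^{2n-a,n-b}(k).\]
The induced isomorphism of associated graded groups is natural in $E$.
\end{corollary}

\begin{proof}
The filtration is finite because $f_nE$ is $n$-connective. By \eqref{slices}, it suffices to show that $\pi_{*,*}f_nE\to\pi_{*,*}s_nE$ is split surjective. This property passes to shifts, sums and retracts, so let $E$ be $\MGL$ or $\kgl$. A basis of $\pi_{[n]}E$ gives a map $\bigoplus T^n\MGL\to f_nE$. Its composite to $s_nE$ is a sum of copies of $T^n\MGL\to T^n\HZ$. Now apply Proposition \ref{section}.
\end{proof}

\subsection{Stable homotopy groups of $\MSL$}

\begin{proof}[Proof of Theorem \ref{Cthm}]
We begin with the prime $2$, and write $H^{*,*}=H^{*,*}(k)$. Corollary \ref{degenerate} applies to $\MSL/\eta$ and to $K/\eta$. On associated graded groups, $\pi_{*,*}(\Theta/\eta)$ is the surjection $\cW_*\otimes H^{*,*}\to C_*\otimes H^{*,*}$. So $\pi_{*,*}(\Theta/\eta)$ is surjective, with kernel $\pi_{*,*}(F/\eta)$. The induced filtration on this kernel has associated graded $G_*\otimes H^{*,*}$.

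The differential $\partial$ lowers the filtration by one, and induces $\partial\otimes1$ on the associated graded. The complex $G_*$ is acyclic, free and bounded below, hence contractible. Since the filtrations are finite, $\mathcal H(F)=0$, and the cycles in $\pi_{*,*}(F/\eta)$ have associated graded $Z_*\otimes H^{*,*}$.

By \eqref{couple}, $\eta$ is bijective on $A(F)$. But $F\per=0$, so $A(F)=0$. Thus $c$ is injective on $\pi_{*,*}F$, and its image is $\ker\delta=\ker\partial$:
\begin{equation}\label{cycles}
\pi_{*,*}F\cong\ker\bigl(\partial\colon\pi_{*,*}(F/\eta)\to\pi_{*-2,*-1}(F/\eta)\bigr).
\end{equation}
Choose retractions $\cW_n\to Z_n$, and consider the composite
\[
\pi_{*,*}F\to\pi_{*,*}\MSL\to\pi_{*,*}(\MSL/\eta)\cong\cW_*\otimes H^{*,*}\to Z_*\otimes H^{*,*}.
\]
It is filtered and bijective on associated graded groups, so it is bijective. Hence $\pi_{*,*}F\to\pi_{*,*}\MSL$ is split injective. The long exact sequence of $\Theta$ gives
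\[\pi_{*,*}\MSL\cong\pi_{*,*}K\oplus(Z_*\otimes H^{*,*}),\]
which is the first formula.

Now localize at an odd prime $\ell$ instead. A non-exceptional field is not formally real, so its Witt ring is $2$-primary torsion and $\eta=0$. Hence $\MSL$ is a retract of $\MSL/\eta$, and $\pi_{[n]}\MSL$ is the group of cycles in $\cW_n$. The fiber sequence of Theorem \ref{mot}(2) and the right inverse of $\Delta$ exist integrally, so $\MSL/\eta$ is again a retract of $\MGL$. The second formula follows from Corollary \ref{degenerate} and Theorem \ref{top}(2).
\end{proof}

We return to the prime $2$. In topology the multiples of $\eta$ form the torsion subgroup of $\pi_*\MSU$. So the next statement extends the theorems of Conner--Floyd and of Anderson--Brown--Peterson. On the line $a=2b$, a version of it is due to Zolotarev \cite{Zol}.

\begin{corollary}\label{ABPcor}
Let $k$ be non-exceptional.
\begin{enumerate}
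\item $\Theta$ induces an isomorphism $\eta\cdot\pi_{*,*}\MSL\cong\eta\cdot\pi_{*,*}K$.
\item An element of $\pi_{a,b}\MSL$ is determined by its image $u\in\pi_{a,b}\MGL$ and its Pontryagin numbers $v\in\pi_{a,b}K$. A pair $(u,v)$ occurs if and only if $u$ lies in the summand $\pi_{a,b}(\MSL/\eta)$, $\partial u=0$, and $(\Theta/\eta)(u)=c(v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have seen that $\Theta$ is surjective on homotopy groups, and that its kernel injects into $\pi_{*,*}(\MSL/\eta)$. This gives (1) and the first claim of (2). The conditions on $(u,v)$ are clearly necessary. If they hold, lift $v$ to $z\in\pi_{a,b}\MSL$. Then $u-c(z)$ is a cycle in $\pi_{a,b}(F/\eta)$. By \eqref{cycles}, we can correct $z$ by an element of $\pi_{a,b}F$.
\end{proof}

\begin{example}
The first Milnor--Witt stem beyond the range of \cite{NRZ} is, $2$-locally over a non-exceptional field,
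\[\pi_{b+4,b}\MSL\cong\pi_{b+4,b}\kq\oplus K^M_{4-b}(k)\oplus H^{2-b,3-b}(k).\]
On the diagonal, Theorem \ref{Cthm} gives for instance $\pi_{16,8}\MSL\cong\mathrm{GW}(k)^2\oplus\Z^5$ and $\pi_{18,9}\MSL\cong(\Z/2)^2\oplus\Z^8$. These agree with the table in \cite{Zol}.
\end{example}

\begin{remark}\label{real}
Over $\mathbb R$, the map $\pi_{*,*}F\to\pi_{*,*}\MSL$ is not injective. By Theorem \ref{B}, $\pi_{b+3,b}F=K^M_{3-b}(\mathbb R)$, and this graded group does not vanish after inverting $\rho=[-1]$. On the other hand, inverting $\rho$ computes the homotopy of the real realization \cite{BacReal}, and $\pi_3\MSO=0$.
\end{remark}

\end{document}
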